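# GAGA for the Irreducible Quantum Flag Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A noncommutative version of Serre's GAGA theorem is established for the irreducible quantum flag manifolds, endowed with their Heckenberger–Kolb calculi. Every holomorphic vector bundle, with no equivariance assumed, is shown to be algebraic, and its Dolbeault cohomology is shown to agree with Artin–Zhang sheaf cohomology. The coherent sheaves which arise are precisely those homologically transverse to the Schubert cells, and the analytic and algebraic derived categories are equivalent. Quantum projective space is treated as the motivating example, and all holomorphic vector bundles over the Podleś sphere are classified.

## 1 Introduction

An irreducible quantum flag manifold can be viewed in two ways. It is a noncommutative projective variety, whose coherent sheaves are graded modules over a homogeneous coordinate ring [AZ, BK]. It is also a noncommutative complex manifold, whose holomorphic vector bundles are projective modules with a flat $\bar\partial$-connection for the Heckenberger–Kolb calculus [HK, BS]. Relating these pictures is a basic aim of noncommutative complex geometry [KLS, BS], and it is among the motivations given by Ó Buachalla for noncommutative Kähler structures [OB]. Classically the relation is Serre's GAGA theorem [Se].

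The model for such a comparison is the work of Polishchuk and Schwarz on noncommutative two-tori [PS, Po]. For quantum flag manifolds, the comparisons in the literature concern equivariant bundles. Their covariant holomorphic structures were constructed in [DK]. The coordinate ring was recovered from holomorphic sections in [KLS, KM, CDO], and Tanisaki [Ta] identified their Dolbeault cohomology with derived induction. Kähler structures have yielded a Kodaira vanishing theorem [OSR] and, for $q$ near $1$, spectral gaps [DOS]. We also recall that the authors of [OSR] have described in lectures a comparison between coherent sheaves and holomorphic modules *presented by line bundles*. Little has been known about arbitrary holomorphic structures. Even a line bundle over the Podleś sphere carries infinitely many inequivalent ones [GL], which at first sight appears to rule out GAGA.

In this paper we prove GAGA for every irreducible quantum flag manifold and every $0<q<1$. Taking holomorphic sections is an equivalence
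$$
\{\text{holomorphic vector bundles}\}\ \simeq\ \{\text{coherent sheaves transverse to all Schubert cells}\}.
$$
It preserves cohomology, and extends to an equivalence with the bounded derived category of all coherent sheaves. Transversality is much weaker than local freeness: a skyscraper sheaf can be a holomorphic vector bundle. This accounts for the failure of uniqueness on line bundles, and is reminiscent of the role of torsion-free sheaves in noncommutative instanton theory [NS].

The main obstacle is to produce holomorphic sections without local coordinates. We use Hörmander's $L^2$-method [Hö], together with a feature special to $q\neq1$. After twisting by the $k$-th power of the positive line bundle, every connection form has size $O(q^k)$, while the spectral gap of $\bar\partial$ stays bounded below. The gap comes from a Weitzenböck formula, which is a form of the cross relation in Majid's double-bosonisation [Ma]. The passage from sections to the comparison theorem then follows Serre. To identify the image, we compare algebraic and Hilbert space exactness one simple reflection at a time, in the manner of a Bott–Samelson resolution.

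The paper is organised as follows. Section 2 recalls quantum flag manifolds and introduces their smooth functions. Section 3 presents the calculus, holomorphic vector bundles, and coherent sheaves.

In Section 4 global generation is proved in **Theorem 4.3**, and finiteness and vanishing of cohomology in **Corollary 4.5**. In Section 5 holomorphic vector bundles are shown to be algebraic in **Theorem 5.2**.

In Section 6 the sheaves which arise are determined in **Theorem 6.5**, and the derived equivalence follows in **Corollary 6.6**. Section 7 treats quantum projective space, with the classification for the Podleś sphere in **Corollary 7.3**, and ends with a conjecture.

## 2 Preliminaries on Quantum Flag Manifolds

In this section we fix notation and prove two lemmas about smooth functions. Standard facts on quantum groups can be found in [KS]. Throughout the paper $0<q<1$.

### 2.1 Quantum Groups

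Let $\mathfrak g$ be a complex simple Lie algebra, with simple roots $\alpha_i$, fundamental weights $\varpi_i$, and $\rho=\sum\varpi_i$. Long roots have square length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The Hopf $*$-algebra $U=U_q(\mathfrak g)$ has generators $E_i,F_i,K_\lambda$, with $K_i=K_{\alpha_i}$ and
$$
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\qquad E_i^*=K_iF_i.
$$
All modules are weight modules of type 1. We write $V_\kappa$ for the simple unitary module of highest weight $\kappa$, and $v_\kappa$ for a unit highest weight vector.

The $R$-matrix is $\mathcal R=q^{(\cdot,\cdot)}\Theta$, where the first leg of $\Theta$ involves only the $E_i$ and the second only the $F_i$. It satisfies $\mathcal R^*=\mathcal R_{21}$. The quantum trace of $(\mathcal R\mathcal R_{21})^{-1}$ over $V_\nu$ is a central element $C_\nu$. Explicitly, for $y\in V_\kappa$,
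$$
\sum_w q^{-2(\rho,\eta_w)}\|\mathcal R^{-1}(y\otimes w)\|^2=C_\nu(\kappa)\|y\|^2,\qquad C_\nu(\kappa)=\sum_wq^{-2(\kappa+\rho,\eta_w)},\tag{1}
$$
where $w$ runs over an orthonormal weight basis of $V_\nu$, with weights $\eta_w$.

The coordinate algebra $\mathcal O$ is spanned by the matrix elements $u_{\xi,y}(X)=\langle\xi,Xy\rangle$. It is noetherian of finite global dimension [BG], and is a $U$-module algebra under $Xu_{\xi,y}=u_{\xi,Xy}$. This action is unitary for the Haar inner product $\mathbf h(f^*g)$. We write $\|f\|_2$ for the Haar norm, $\|f\|$ for the $C^*$-norm, and $f=\sum f_\kappa$ for the Peter–Weyl decomposition. The orthogonality relations and unitarity of the conjugate representation give, for $\xi,y\in V_\kappa$,
$$
\|u_{\xi,y}\|_2^2=\frac{\|K_{-\rho}\xi\|^2\|y\|^2}{\dim_qV_\kappa},\qquad \|u_{\xi,y}\|\le\|K_{-\rho}\xi\|\,\|K_\rho y\|.\tag{2}
$$

### 2.2 Irreducible Quantum Flag Manifolds

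Fix a simple root $\alpha_x$ having coefficient one in the highest root, and put $\varpi=\varpi_x$. Such a root is long, so $(\varpi,\alpha_x)=1$. Let $U_{\mathfrak l}$ be generated by the $K_\lambda$ and by $E_j,F_j$ for $j\ne x$. Let $U_{\mathfrak p}$ be generated by $U_{\mathfrak l}$ and $E_x$.

Modules over $U_{\mathfrak l}$, $U_{\mathfrak p}$ and $U$ are always assumed to be sums of finite-dimensional $U_{\mathfrak l}$-modules. For such a module $N$, let $N_k$ be the subspace on which $U_{\mathfrak l}$ acts by the character $\mathbb C_{k\varpi}$.

The *irreducible quantum flag manifold* is $B=\mathcal O_0$, denoted $\mathbb C_q[G/L_S]$ in [OB]. Its *homogeneous coordinate ring* is
$$
A=\bigoplus_{k\ge0}A_k,\qquad A_k=\{u_{\xi,v_{k\varpi}}\mid \xi\in V_{k\varpi}\}.
$$
The dimension of $A_k$ is polynomial in $k$. By unitarity of the conjugate representation, $A_k$ has a basis $(s_a)$ with
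$$
\sum_a s_as_a^*=1.\tag{3}
$$

### 2.3 Smooth Functions

Complete $\mathcal O$ in the seminorms $\|Xf\|$, for $X\in U$. The norm of $X$ on $V_\kappa$ grows at most exponentially in $\kappa$, and $C_\rho(\kappa)$ does grow exponentially. By (2), the completion therefore consists of the series $\sum f_\kappa$ for which $\|f_\kappa\|_2$ decays faster than every exponential.

Let $\mathcal O^\infty$ be the $U_{\mathfrak l}$-finite part of this completion. It is a $U$-module $*$-algebra contained in the $C^*$-completion of $\mathcal O$. The algebra of *smooth functions* is $B^\infty=\mathcal O_0^\infty$.

**Lemma 2.1.** *Fix integers $k_1,\dots,k_N$, and consider the Fréchet $*$-algebra of matrices with entries $g_{ab}\in\mathcal O^\infty_{k_a-k_b}$. It is closed under inversion in its $C^*$-completion.*

*Proof.* By density it suffices to show that $\sum g^m$ converges in every seminorm when $\|g\|<1$. Let $X$ be a monomial of length $r$ in the $E_i,F_i$. Then $X(g^m)$ is a sum of $m^r$ products. Each consists of at most $r$ differentiated factors, separated by blocks $K_\beta(g^l)$ with $\beta$ in a fixed finite set. Since $K_\beta$ acts by conjugation with a scalar diagonal matrix, $\|X(g^m)\|\le Cm^r\|g\|^{m-r}$. ∎

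**Lemma 2.2.** *Let $f=\sum f_\kappa$ be a formal series with $f_\kappa\in\mathcal O_k$, where $k\ge0$. If $\|Xf\|_2<\infty$ for all monomials $X$ in the $E_i$, then $f\in\mathcal O^\infty$. Moreover, there are a constant $C$ and a finite set $\mathcal X$ of such monomials, both independent of $k$, such that*
$$
\|f\|\le C\sum_{X\in\mathcal X}\|Xf\|_2.
$$

*Proof.* Put $\lambda=k\varpi$ and $\beta=\kappa-\lambda$, a sum of positive roots. For $y$ of weight $\lambda$ we have $\mathcal R^{-1}(y\otimes w)=q^{-(\lambda,\eta_w)}\Theta^{-1}(y\otimes w)$, and $(\lambda,\eta_w)\le(\lambda,\nu)$. Hence (1) gives
$$
\|f_\kappa\|_2\le C\,q^{(\beta,\nu)}\sum_{X\in\mathcal X}\|Xf\|_2,
$$
with $C$ and $\mathcal X$ depending only on $\nu$. Taking $\nu=m\rho$ for all $m$ proves smoothness.

By Weyl's formula, $\dim_qV_\kappa\le Cq^{-2(\rho,\kappa)}$. The weight $\lambda$ has multiplicity at most $P(\beta)$ in $V_\kappa$, where $P$ is Kostant's partition function. So (2) gives
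$$
\|f_\kappa\|\le Cq^{-(\beta,\rho)}P(\beta)^{1/2}\|f_\kappa\|_2.
$$
Now take $\nu=2\rho$ and sum over $\beta$, noting that $P$ grows polynomially. ∎

## 3 Preliminaries and Basic Constructions on Holomorphic Structures

In this section we recall the calculus, and describe holomorphic vector bundles and coherent sheaves in a common language.

### 3.1 The Heckenberger–Kolb Calculus

Let $\sigma_{M,N}:M\otimes N\to N\otimes M$ be the braiding of $U_{\mathfrak l}$-modules, formed with the same Cartan factor $q^{(\cdot,\cdot)}$ as above. Let $V$ be the simple unitary $U_{\mathfrak l}$-module of highest weight $-\alpha_x$, with unit highest weight vector $v$. Its dimension $n$ is the complex dimension of the flag manifold. The triangular form of the $R$-matrix gives
$$
\sigma_{V,N}^{-1}(y\otimes v)=v\otimes K_xy,\qquad (1\otimes v^*)\sigma_{N,V}^{-1}=v^*\otimes K_x.\tag{4}
$$
The operator $\tau=\sigma_{V,V}^{-1}$ is self-adjoint. Let $\Lambda^\bullet$ be the quotient of the tensor algebra of $V$ by the ideal generated by the positive eigenspaces of $\tau$. We identify $\Lambda^2$ with the negative spectral subspace.

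It is known that $U_{\mathfrak p}$ is the smash product of $U_{\mathfrak l}$ with the quadratic dual of $\Lambda$, and that the latter is Koszul. We use this in the following form.

**Theorem 3.1** [HK, Zw, KT].

1. *The operator $\tau$ acts as $-1$ on $\Lambda^2$, and $\dim\Lambda^b=\binom nb$.*
2. *Extensions of a $U_{\mathfrak l}$-module $M$ to $U_{\mathfrak p}$ correspond to $U_{\mathfrak l}$-maps $\nabla:M\to M\otimes V$ for which $\bar\partial(m\otimes w):=\nabla m\wedge w$ squares to zero on $M\otimes\Lambda$. The correspondence is given by $E_x=(1\otimes v^*)\nabla$.*
3. *The complex $(M\otimes\Lambda^\bullet)_k$ is $\operatorname{Hom}_{U_{\mathfrak p}}(\mathcal K_\bullet,M)$, where $\mathcal K_\bullet$ is a resolution of $\mathbb C_{k\varpi}$ by modules induced from $U_{\mathfrak l}$.*

A $U_{\mathfrak l}$-map into $M\otimes V$ is determined by its composite with $1\otimes v^*$. So by (4), the coproduct of $E_x$ amounts to
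$$
\nabla_{M\otimes N}=(1\otimes\sigma_{N,V}^{-1})(\nabla_M\otimes1)+1\otimes\nabla_N.\tag{5}
$$
Give $\mathcal O\otimes\Lambda$ the product in which $wf=\sigma_{\mathcal O,\Lambda}^{-1}(w\otimes f)$. By (5) and Theorem 3.1(1), it is a differential graded algebra. Its invariant part $\Omega^{(0,\bullet)}=(\mathcal O\otimes\Lambda^\bullet)_0$ is the anti-holomorphic Heckenberger–Kolb complex [HK, KT]. Replacing $\mathcal O$ by $\mathcal O^\infty$ gives the smooth forms $\Omega_\infty^{(0,\bullet)}$.

Every weight of $V$ pairs to $-1$ with $\varpi$. Hence, for a fixed finite-dimensional unitary $U_{\mathfrak l}$-module $W$,
$$
\|\sigma_{N,V}^{-1}\|=\|\sigma_{V,N}^{-1}\|=C_W\,q^k,\qquad N=\mathbb C_{k\varpi}\otimes W.\tag{6}
$$

### 3.2 Holomorphic Vector Bundles and Coherent Sheaves

**Definition 3.2.** A *holomorphic vector bundle* is a finitely generated projective right $B^\infty$-module $\mathcal E$ with a flat connection $\bar\partial_{\mathcal E}:\mathcal E\to\mathcal E\otimes_{B^\infty}\Omega_\infty^{(0,1)}$. With module maps commuting with the connections, these form an exact category $\mathrm{Hol}$.

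A right module $M$ over $\mathcal O$ or $\mathcal O^\infty$ is *$U_{\mathfrak p}$-equivariant* if it is a $U_{\mathfrak p}$-module satisfying $X(mf)=(X_{(1)}m)(X_{(2)}f)$.

**Lemma 3.3.** *The functor $\mathcal E\mapsto M=\mathcal E\otimes_{B^\infty}\mathcal O^\infty$ identifies $\mathrm{Hol}$ with the category of $U_{\mathfrak p}$-equivariant $\mathcal O^\infty$-modules for which $M_0$ is finitely generated projective. The Dolbeault complex of $\mathcal E$ is $(M\otimes\Lambda^\bullet)_0$.*

*Proof.* The canonical map for the coaction of the cosemisimple quantum Levi subgroup on $\mathcal O^\infty$ is surjective, because it is so on $\mathcal O$. By [Sc, Theorem I], the functor is therefore an equivalence from $B^\infty$-modules to $U_{\mathfrak l}$-equivariant $\mathcal O^\infty$-modules.

A connection on $\mathcal E$ extends uniquely, by the Leibniz rule, to a $U_{\mathfrak l}$-linear connection on
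$$
M\otimes\Lambda=\mathcal E\otimes_{B^\infty}(\mathcal O^\infty\otimes\Lambda).
$$
Curvature is a module map, so the extension is flat exactly when $\bar\partial_{\mathcal E}$ is. By Theorem 3.1(2) and (5), such flat connections are the same as equivariant $U_{\mathfrak p}$-actions. ∎

From now on we identify $\mathcal E$ with $M$. Note that $E_x$ need not act locally finitely on $M$.

**Definition 3.4** [BK]. A *coherent sheaf* is a finitely generated $U_{\mathfrak p}$-equivariant $\mathcal O$-module on which $U_{\mathfrak p}$ acts locally finitely. These form an abelian category $\mathrm{Coh}$.

For any $U_{\mathfrak p}$-module $M$, put $M(k)=\mathbb C_{-k\varpi}\otimes M$, and let $H^b(M)$ be the cohomology of $(M\otimes\Lambda^\bullet)_0$. Thus $H^0(M(k))=M_k\cap\ker E_x$. Short exact sequences give long exact cohomology sequences, and $H^b=0$ for $b>n$.

If $W$ is a finite-dimensional $U$-module, then $W\otimes\mathcal O\simeq\mathcal O^{\dim W}$ equivariantly, by the fundamental theorem of Hopf modules. Every finite-dimensional $U_{\mathfrak l}$-module is a summand of such a $W$. Hence $W\otimes\mathcal O^\infty\in\mathrm{Hol}$ for every finite-dimensional $U_{\mathfrak p}$-module $W$.

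### 3.3 Line Bundles

**Lemma 3.5.**

1. *Every finite-dimensional $U_{\mathfrak p}$-submodule of $\mathcal O^\infty$ lies in $\mathcal O$.*
2. *All twists of $\mathcal O^\infty/\mathcal O$ have vanishing cohomology.*
3. *The spaces $H^b(\mathcal O(k))$ are finite-dimensional. For $k\ge0$, we have $H^0(\mathcal O(k))=A_k$ and the higher groups vanish.*

*Proof.* A non-zero $U_{\mathfrak p}$-submodule of $V_\kappa$ contains $v_\kappa$. So a finite-dimensional $U_{\mathfrak p}$-module maps non-trivially to only finitely many $V_\kappa$, which proves 1.

For the rest we use the standard central character argument. By Theorem 3.1(3), for a $U$-module $N$,
$$
H^b(N(k))=\operatorname{Ext}^b(U\otimes_{U_{\mathfrak p}}\mathbb C_{k\varpi},N),
$$
computed in our category of $U$-modules. The centre of $U$ therefore acts on this space through the central character of $k\varpi$. Since $C_\rho(\kappa)\to\infty$, the element $C_\rho-C_\rho(k\varpi)$ is invertible on $\mathcal O^\infty/\mathcal O$, which proves 2.

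For the same reason, only finitely many Peter–Weyl blocks of $\mathcal O$ contribute to cohomology. If $k\ge0$, only $\kappa=k\varpi$ contributes, and that block is concentrated in degree zero for weight reasons. ∎

**Remark 3.6.** Replacing $q$ by $q^{-1}$ replaces $\mathcal O$ by its opposite algebra, so our results hold for left modules when $q>1$. Bundles on the other side are classified by passing to duals.

## 4 Positivity and Global Generation

In this section we prove the analytic result on which the paper rests: every holomorphic vector bundle has enough holomorphic sections after twisting.

### 4.1 A Weitzenböck Formula

**Proposition 4.1.** *Let $N$ be a finite-dimensional unitary $U$-module, and put $\gamma=(q-q^3)^{-1}$. On $N\otimes V$ it holds that*
$$
\nabla\nabla^*=(\nabla\otimes1)^*(1\otimes\tau)(\nabla\otimes1)+\gamma\,(1-\sigma_{N,V}^{-1}\sigma_{V,N}^{-1}).
$$

*Proof.* Let $T$ be the difference of the two sides, a $U_{\mathfrak l}$-map. By (4), its compression to $N\otimes v$ is
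$$
E_xE_x^*-q^{-2}E_x^*E_x-\gamma(1-K_x^2).
$$
This vanishes by the defining relation for $[E_x,F_x]$.

The map $(1\otimes v^*)T$ commutes with $F_j$ for $j\ne x$, and $N\otimes v$ generates $N\otimes V$ under these operators. So $(1\otimes v^*)T=0$. The image of $T$ is then a submodule orthogonal to a generating subspace, and hence is zero. ∎

**Corollary 4.2.** *There is a constant $C$ such that, for all $k$ and all $\omega\in(\mathcal O\otimes V)_k$,*
$$
\|\bar\partial^*\omega\|_2^2+\|\bar\partial\omega\|_2^2\ \ge\ \gamma(1-Cq^{2k})\|\omega\|_2^2.
$$

*Proof.* The form $\bar\partial\omega$ is the component of $(\nabla\otimes1)\omega$ in the $(-1)$-eigenspace of $\tau$, and all other eigenvalues are positive. The coefficients of $\omega$ lie in the isotypic component of type $\mathbb C_{k\varpi}\otimes V^*$, so (6) bounds the last term of the formula. ∎

### 4.2 Existence of Holomorphic Sections

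**Theorem 4.3.** *Let $M$ be a holomorphic vector bundle. For all sufficiently large $k$, finitely many elements of $H^0(M(k))$ generate $M$ over $\mathcal O^\infty$. Equivalently, $M$ is a quotient in $\mathrm{Hol}$ of a finite sum of copies of $\mathcal O^\infty(-k)$.*

*Proof.* Write $M=p(\mathcal O^\infty)^N$, with $p$ an idempotent matrix over $B^\infty$. By Lemma 2.1 we may take $p=p^*$. Let $p_j$ be its columns. By the Leibniz rule, the differential of $M\otimes\Lambda$ is
$$
\bar\partial_M=\bar\partial+\theta,
$$
where $\theta$ is the matrix of smooth $(0,1)$-forms with columns $\bar\partial_Mp_j-\bar\partial p_j$. All constants below are independent of $k$.

*Step 1: solving the $\bar\partial$-equation.* For $b\le2$, let $L^b$ be the Hilbert space completion of $(\mathcal O\otimes\Lambda^b)_k^N$, and let $d$ be the closure of $\bar\partial$. Since $d$ is a direct sum of finite-dimensional Peter–Weyl blocks, Corollary 4.2 holds on $\operatorname{Dom}d\cap\operatorname{Dom}d^*\subseteq L^1$.

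By (6), multiplication by $\theta$ and by $[\bar\partial,p]=\bar\partial p$ has norm $O(q^k)$ on $L^0$ and $L^1$. In particular $pdp+(1-p)d(1-p)$ is a closed operator which commutes with $p$ and differs from $d$ by $O(q^k)$. Let $d_M$ be the closure of $\bar\partial_M$ on $pL^\bullet$. It follows that $d_M$ and $d_M^*$ differ from the restrictions of $d$ and $d^*$ by bounded operators of norm $O(q^k)$. So for large $k$,
$$
\|\omega\|_2\le C\|d_M^*\omega\|_2,\qquad \omega\in pL^1\cap\ker d_M\cap\operatorname{Dom}d_M^*.
$$
Flatness gives $\operatorname{im}d_M\subseteq\ker d_M$. By [Hö, Lemma 4.1.1], every $d_M$-closed $\omega\in pL^1$ therefore equals $d_Mr$ for some $r$ with $\|r\|_2\le C\|\omega\|_2$.

Take $s_a\in A_k$ as in (3), so that $\|s_a\|\le1$. By (6), the closed form $\bar\partial_M(p_js_a)=\bar\partial_M(p_j)s_a$ has norm $O(q^k)$. We obtain
$$
t_{ja}=p_js_a-r_{ja}\in\ker d_M,\qquad \|r_{ja}\|_2\le Cq^k.
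$$

*Step 2: a uniform bound.* Let $t=t_{ja}$ and $\theta_x=(1\otimes v^*)\theta$. By (4), the equation $d_Mt=0$ gives
$$
E_xt=-q^k\theta_xt,\qquad E_it=0\quad(i\ne x),
$$
where $U$ acts entrywise on formal series. For a smooth matrix $g$ we have $E_i(gt)=(E_ig)(K_it)+g(E_it)$, as is seen by approximating $t$ by its partial sums. Moreover $K_it$ is either $t$ or $q^kt$.

By induction, for every non-empty monomial $X$ in the $E_i$, we have $Xt=g_X(q^k)\,t$. Here $g_X$ is a polynomial without constant term, whose coefficients are smooth matrices independent of $k$. Hence $\|Xt\|_2\le C_Xq^k$.

If $X$ contains $E_x$ exactly $m$ times, then $X(p_js_a)=q^{km}(Xp_j)s_a$, and this is zero when $m=0$. Thus $\|Xr_{ja}\|_2\le C_Xq^k$ for every monomial $X$. Lemma 2.2 now shows that $t_{ja}$ is smooth, so that $t_{ja}\in H^0(M(k))$, and that
$$
\|r_{ja}\|\le Cq^k.
$$

*Step 3: generation.* Let $g$ be the matrix over $B^\infty$ with columns $\sum_at_{ja}s_a^*$. Then $pg=g$, and by (3),
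$$
\|g-p\|\le Cq^k\dim A_k\longrightarrow0.
$$
For large $k$, Lemma 2.1 shows that $1-p+g$ is invertible over $B^\infty$. Since $p=g(1-p+g)^{-1}$, the sections $t_{ja}$ generate $M$. ∎

**Corollary 4.4.** *Every coherent sheaf $F$ is generated over $\mathcal O$ by $H^0(F(k))$, for all large $k$.*

*Proof.* The sheaf $F$ is a quotient of $W\otimes\mathcal O$, for a finite-dimensional $U_{\mathfrak p}$-module $W$. By Lemma 3.5(1), the holomorphic sections of $(W\otimes\mathcal O^\infty)(k)$ lie in $W\otimes\mathcal O$. They form a left $\mathcal O$-subcomodule, and so generate a Hopf submodule $W'\otimes\mathcal O$. Theorem 4.3 forces $W'=W$. ∎

### 4.3 Finiteness and Vanishing

**Corollary 4.5.** *Let $M$ be a holomorphic vector bundle or a coherent sheaf. Then every $H^b(M)$ is finite-dimensional, and $H^b(M(k))=0$ for $b>0$ and all large $k$.*

*Proof.* There is an exact sequence $0\to M'\to P\to M\to0$, with $P$ a finite sum of line bundles. The kernel $M'$ lies in the same category as $M$. For bundles this is because the sequence splits as a sequence of modules, and for sheaves because $\mathcal O$ is noetherian. Both claims now follow from Lemma 3.5 by descending induction on $b$, using the exact sequence $H^b(P(k))\to H^b(M(k))\to H^{b+1}(M'(k))$. ∎

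## 5 The Comparison Theorem

In this section we show that holomorphic vector bundles are algebraic. We first check that $\mathrm{Coh}$ and $H^b$ are the usual objects of noncommutative projective geometry; compare [BK, Ta]. Let $\operatorname{qgr}A$ be the category of finitely generated graded right $A$-modules, modulo the finite-dimensional ones.

**Proposition 5.1.** *The functor $\Gamma_*(F)=\bigoplus_{k\ge0}H^0(F(k))$ is an equivalence $\mathrm{Coh}\simeq\operatorname{qgr}A$. Moreover $H^b(F)\simeq\operatorname{Ext}^b_{\mathrm{Coh}}(\mathcal O,F)$.*

*Proof.* The category $\mathrm{Coh}$ is noetherian. By Corollaries 4.4 and 4.5, its spaces of sections are finite-dimensional, every object is a quotient of a sum of negative twists of $\mathcal O$, and epimorphisms are surjective on sections of all high twists. These are the hypotheses of [AZ, Theorem 4.5], which gives the equivalence.

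For the second claim it suffices to show that $H^b$ is effaceable for $b>0$. We have an embedding $F\subseteq V_{k\varpi}\otimes F(k)$. As a $U_{\mathfrak p}$-module, the target is isomorphic to $F(k)\otimes V_{k\varpi}$ via $\mathcal R$. This in turn is isomorphic to a sum of copies of $F(k)$, via $m\otimes y\mapsto(mu_{\xi_a,y})_a$ for a basis $(\xi_a)$. For large $k$ it is therefore acyclic. ∎

For $M\in\mathrm{Hol}$, let $M^{\mathrm{alg}}$ be the $\mathcal O$-submodule of $U_{\mathfrak p}$-finite vectors. It contains all holomorphic sections, so $\Gamma_*(M^{\mathrm{alg}})=\bigoplus_{k\ge0}H^0(M(k))$. For $F\in\mathrm{Coh}$, put $F^{\mathrm{an}}=F\otimes_{\mathcal O}\mathcal O^\infty$.

**Theorem 5.2.** *The assignment $M\mapsto M^{\mathrm{alg}}$ is an exact, fully faithful functor $\mathrm{Hol}\to\mathrm{Coh}$. The natural maps*
$$
(M^{\mathrm{alg}})^{\mathrm{an}}\to M,\qquad H^b(M^{\mathrm{alg}})\to H^b(M)
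$$
*are isomorphisms, and $\operatorname{Tor}_j^{\mathcal O}(M^{\mathrm{alg}},\mathcal O^\infty)=0$ for $j>0$.*

*Proof.* Left exactness is clear. Let $M\to M''$ be surjective, and take $m\in(M'')^{\mathrm{alg}}$. Applying Corollary 4.4 to the coherent sheaf generated by $m$ shows that $m\in H^0(M''(k))\,\mathcal O$ for all large $k$. By Corollary 4.5 applied to the kernel, these sections lift to $M$ for large $k$. So the functor is exact.

By Theorem 4.3, $M$ has a resolution by finite sums of smooth line bundles, all of whose syzygies lie in $\mathrm{Hol}$. By exactness and Lemma 3.5(1), its $U_{\mathfrak p}$-finite part is a resolution $P_\bullet\to M^{\mathrm{alg}}$ by finite sums of the $\mathcal O(k)$. Hence $M^{\mathrm{alg}}$ is coherent. Since $P_\bullet^{\mathrm{an}}$ is the original resolution, we obtain the first isomorphism and the vanishing of Tor. Full faithfulness follows from
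$$
\operatorname{Hom}(M,M')=\operatorname{Hom}(M^{\mathrm{alg}},M')=\operatorname{Hom}(M^{\mathrm{alg}},M'^{\,\mathrm{alg}}).
$$

Finally, $M\mapsto M/M^{\mathrm{alg}}$ is exact, and it sends line bundles to modules without cohomology, by Lemma 3.5(2). Descending induction on $b$, as in Corollary 4.5, gives $H^b(M/M^{\mathrm{alg}})=0$ for all $b$ and $M$. ∎

## 6 Transversality to the Schubert Cells

In this section we determine the image of $\mathrm{Hol}$ by a purely algebraic condition.

### 6.1 Soibelman Modules

The coordinate algebra of the $i$-th copy of quantum $SU_2$ is generated as a $*$-algebra by $a=u_{+,+}$ and $c=u_{-,+}$. It acts on $\ell^2=\ell^2(\mathbb N_0)$ by
$$
ae_m=(1-q_i^{2m+2})^{1/2}e_{m+1},\qquad ce_m=q_i^{m+1}e_m.
$$
Let $\pi_i$ be the resulting representation of $\mathcal O$. A word $\mathbf i=(i_1,\dots,i_l)$ gives, through the coproduct, a representation $\pi_{\mathbf i}=\pi_{i_1}\otimes\cdots\otimes\pi_{i_l}$ on $\mathcal H_{\mathbf i}=(\ell^2)^{\otimes l}$. The empty word gives the counit. The finitely supported vectors form a left $\mathcal O$-module $D_{\mathbf i}$.

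For each element $w$ of the Weyl group fix a reduced word, and write $\pi_w,\mathcal H_w,D_w$. The module $D_w$ quantises the Schubert cell of $w$. We use two facts [So, NT].

- Up to equivalence, $\pi_w$ is independent of the reduced word. The irreducible $*$-representations of $\mathcal O$ are the $\pi_w\otimes t$, with $t$ in the maximal torus.
- For a word of length $l$, the representation $\pi_{\mathbf i}$ is weakly contained in the sum of the $\pi_w\otimes t$ with $\ell(w)\le l$.

The second follows from the first, because $\pi_i\otimes\pi_i$ factors through quantum $SU_2$, and $t\otimes\pi_i\simeq\pi_i\otimes s_i(t)$.

**Definition 6.1.** A coherent sheaf $F$ is *transverse* if $\operatorname{Tor}_j^{\mathcal O}(F,D_w)=0$ for all $j>0$ and all $w$.

### 6.2 Removing a Letter

Let $U_{\mathfrak b}$ be generated by all $E_i$ and $K_\lambda$. Throughout this subsection, $Q$ denotes a chain complex, in degrees $\ge0$, of $U_{\mathfrak b}$-equivariant modules of the form $W\otimes\mathcal O$ with $W$ finite-dimensional. Tensor products with $Q$ are taken over $\mathcal O$.

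Put $\mathcal O(\lambda)=\mathbb C_{-\lambda}\otimes\mathcal O$ and $\lambda_i=(\lambda,\alpha_i^\vee)$. A morphism $\mathcal O(\lambda)\to\mathcal O(\lambda+\nu)$ is left multiplication by some $s=u_{\xi,v_\nu}$.

Call a complex of Hilbert spaces *strictly exact* in degree $j$ if $dd^*+d^*d$ is invertible there. Equivalently, the identity in that degree has the form $dh+h'd$ with $h,h'$ bounded. This property is invariant under bounded homotopy equivalence.

**Lemma 6.2.** *As a complex of $\mathcal O$-modules, $Q$ is homotopy equivalent to an equivariant complex of finite sums of the $\mathcal O(\lambda)$.*

*Proof.* Over the algebra generated by the $E_i$, the module $V_\kappa$ is generated by its lowest weight vector, subject only to annihilation by certain powers of the $E_i$. These powers are large when $\kappa$ is. Hence every finite-dimensional $U_{\mathfrak b}$-module is a quotient of a sum of modules $\mathbb C_{-\lambda}\otimes V_\kappa$.

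Now $\mathbb C_{-\lambda}\otimes V_\kappa\otimes\mathcal O$ is a sum of copies of $\mathcal O(\lambda)$. Since $\mathcal O$ is noetherian, $Q$ has a resolution by finite sums of the $\mathcal O(\lambda)$. Both complexes are free over $\mathcal O$ and bounded below, so they are homotopy equivalent. ∎

Assume now that $Q$ consists of sums of the $\mathcal O(\lambda)$, and fix a letter $i$. For $s=u_{\xi,v_\nu}$ we have
$$
(\mathrm{id}\otimes\pi_i)\Delta s=s\otimes a^{\nu_i}+\sum_{r=1}^{\nu_i}s^{[r]}\otimes a^{\nu_i-r}c^r,\qquad s^{[r]}\in\mathcal O.\tag{7}
$$
Let $Z_m=\operatorname{span}\{e_0,\dots,e_m\}$, which is zero for $m<0$. Define a complex $Q^{(k)}$ by replacing each $\mathcal O(\lambda)$ with $Z_{k+\lambda_i}\otimes\mathcal O$, and each $s$ with $\pi_i(s_{(2)})\otimes s_{(1)}$.

**Lemma 6.3.** *Let $\mathcal H$ be a $*$-representation of $\mathcal O$, and fix a degree $j$.*

1. *The complex $Q^{(k)}$ is again a complex of equivariant modules $W\otimes\mathcal O$.*
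2. *For any left $\mathcal O$-module $D$, we have $Q\otimes(D\otimes D_i)=\bigcup_kQ^{(k)}\otimes D$. In any bounded range of degrees, $Q^{(k+1)}/Q^{(k)}\simeq Q$ as complexes of $\mathcal O$-modules, for all large $k$.*
3. *If $Q\otimes(\mathcal H\otimes\mathcal H_i)$ is strictly exact in degree $j$, so is $Q^{(k)}\otimes\mathcal H$ for all large $k$.*
4. *If $Q\otimes\mathcal H$, and $Q^{(k)}\otimes\mathcal H$ for all large $k$, are strictly exact in degree $j$, so is $Q\otimes(\mathcal H\otimes\mathcal H_i)$.*

*Proof.* 1. Let $U_{\mathfrak p_i}$ be generated by $U_{\mathfrak b}$ and $F_i$. For $\kappa_i\ge0$, consider its $(\kappa_i+1)$-dimensional simple module of highest weight $\kappa$, and let $W_\kappa$ be the space of its matrix elements $u_{\xi,v_\kappa}$. The map $t\mapsto\pi_i(t)e_0$ identifies $W_{\lambda+k\varpi_i}$ with $Z_{k+\lambda_i}$. Under this identification $s$ acts by
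$$
t\otimes f\longmapsto s_{(2)}t\otimes s_{(1)}f,
$$
where $s_{(2)}$ is restricted to $U_{\mathfrak p_i}$. Let $U_{\mathfrak b}$ act on $W_\kappa$ by $Xt=t(S^{-1}(X)\,\cdot\,)$, with $S$ the antipode. The displayed map is equivariant, because $Xs_{(1)}\otimes s_{(2)}=s_{(1)}\otimes s_{(2)}(X\,\cdot\,)$ and $X_{(2)}S^{-1}(X_{(1)})=\varepsilon(X)$.

2. Both claims follow from (7). For the second, use the basis $a^me_0$ of $D_i$. Only the first term of (7) survives in the quotient.

3. Let $\Pi_k$ be the orthogonal projection onto the subcomplex $Q^{(k)}\otimes\mathcal H$. The first term of (7) commutes with $\Pi_k$, and $\|ce_m\|\to0$. Hence $\|[d,\Pi_k]\|\to0$ in each degree. So the Laplacian of the subcomplex differs by $o(1)$ from a compression of the full Laplacian, which is bounded below.

4. On the summand belonging to $\mathcal O(\lambda)$, shift the index $m$ by $k+\lambda_i+1$. This identifies the quotient complex with $(Q\otimes\mathcal H)\otimes\ell^2$. By (7), its differential is $d\otimes1+o(1)$, so it is strictly exact in degree $j$ for large $k$.

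Taking direct sums of the homotopies for the subcomplex and the quotient gives $T=dh+h'd$ with $(T-1)^2=0$. Then $1=2T-T^2$ also has the form $dh_1+h_1'd$. ∎

Say that $Q$ satisfies $\mathrm{An}(\mathbf i,m)$ if $Q\otimes\mathcal H_{\mathbf j}$ is strictly exact in degrees $1,\dots,m$, for every subword $\mathbf j$ of $\mathbf i$. Say that it satisfies $\mathrm{Alg}(\mathbf i,m)$ if every such $Q\otimes D_{\mathbf j}$ is exact in these degrees.

**Proposition 6.4.** *For a word $\mathbf i$ of length $l$,*
$$
\mathrm{An}(\mathbf i,m)\Rightarrow\mathrm{Alg}(\mathbf i,m),\qquad \mathrm{Alg}(\mathbf i,m+l)\Rightarrow\mathrm{An}(\mathbf i,m).
$$

*Proof.* We use induction on $l$, for all $Q$ at once. When $l=0$, both conditions concern the same complex of finite-dimensional spaces. Let $\mathbf i=(\mathbf i',i)$. By Lemma 6.2 we may form $Q^{(k)}$, and by Lemma 6.3(1) the inductive hypothesis applies to it.

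Suppose $\mathrm{An}(\mathbf i,m)$ holds. By Lemma 6.3(3), $Q$ and $Q^{(k)}$ satisfy $\mathrm{An}(\mathbf i',m)$ for large $k$, and hence $\mathrm{Alg}(\mathbf i',m)$. Passing to the union in Lemma 6.3(2) gives $\mathrm{Alg}(\mathbf i,m)$.

Suppose $\mathrm{Alg}(\mathbf i,m+l)$ holds, and let $\mathbf j$ be a subword of $\mathbf i'$. By Lemma 6.3(2) and the long exact sequence, the maps
$$
H_j(Q^{(k)}\otimes D_{\mathbf j})\to H_j(Q^{(k+1)}\otimes D_{\mathbf j}),\qquad 1\le j\le m+l-1,
$$
are injective for large $k$. Their direct limit is $H_j(Q\otimes D_{(\mathbf j,i)})=0$. So $Q^{(k)}$ satisfies $\mathrm{Alg}(\mathbf i',m+l-1)$ for large $k$, as does $Q$. Both therefore satisfy $\mathrm{An}(\mathbf i',m)$, and Lemma 6.3(4) gives $\mathrm{An}(\mathbf i,m)$. ∎

### 6.3 The Equivalence of Categories

**Theorem 6.5.** *The functors $M\mapsto M^{\mathrm{alg}}$ and $F\mapsto F^{\mathrm{an}}$ are mutually inverse exact equivalences between $\mathrm{Hol}$ and the category of transverse coherent sheaves.*

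*Proof.* Let $P_\bullet\to F$ be a resolution by finite sums of the $\mathcal O(k)$.

Suppose $F=M^{\mathrm{alg}}$. By Theorem 5.2, $P_\bullet^{\mathrm{an}}$ resolves the projective module $M$, and so is split exact in positive degrees. Every $*$-representation of $\mathcal O$ extends to $\mathcal O^\infty$. Hence $P_\bullet$ satisfies every $\mathrm{An}(\mathbf i,m)$, and $F$ is transverse by Proposition 6.4.

Conversely, suppose $F$ is transverse. We show by induction on $\ell(w)$ that $P_\bullet\otimes\mathcal H_w$ is strictly exact in positive degrees. Twisting by a torus element $t$ multiplies $A_k$ by the scalar $t^{k\varpi}$, and so gives a unitarily isomorphic complex. The inductive hypothesis and weak containment therefore give strict exactness for all proper subwords of the word for $w$.

By the first implication of Proposition 6.4, algebraic exactness holds for these subwords. By transversality it holds for $w$ itself. The second implication then completes the induction.

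The Laplacians $\Box_j=d_{j+1}d_{j+1}^*+d_j^*d_j$, for $j>0$, are thus invertible in every irreducible representation, and so in the $C^*$-completion. By Lemma 2.1 their inverses are smooth. Hence $P_\bullet^{\mathrm{an}}$ is exact in positive degrees, and $d_1\Box_1^{-1}d_1^*$ is a $U_{\mathfrak l}$-equivariant projection onto $\operatorname{im}d_1$.

It follows that $F^{\mathrm{an}}=\operatorname{coker}d_1$ lies in $\mathrm{Hol}$, and Theorem 5.2 gives $(F^{\mathrm{an}})^{\mathrm{alg}}=F$. Exactness of $F\mapsto F^{\mathrm{an}}$ follows from the vanishing of Tor in that theorem. ∎

**Corollary 6.6.** *There is a triangulated equivalence $D^b(\mathrm{Hol})\simeq D^b(\operatorname{qgr}A)$.*

*Proof.* Transverse sheaves are closed under extensions and under kernels of epimorphisms, and every coherent sheaf is a quotient of one. Since $\mathcal O$ has finite global dimension, high syzygies of any coherent sheaf are transverse. Thus every coherent sheaf has a finite resolution by transverse sheaves. The inclusion of a subcategory with these properties induces an equivalence of bounded derived categories [Ke, §12]. ∎

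## 7 Quantum Projective Space

In this section we make the classification explicit for $\mathbb C_q[\mathbb CP^n]$. Here $\mathfrak g=\mathfrak{sl}_{n+1}$ and $x=1$. Let $\xi_0,\dots,\xi_n$ be the standard basis of $V_\varpi$, with $\xi_0$ of highest weight. Then $A$ is the skew polynomial ring in the $z_j=u_{\xi_j,\xi_0}$, with $z_jz_i=qz_iz_j$ for $i<j$.

**Proposition 7.1.** *A finitely generated graded $A$-module $\Gamma$ represents a holomorphic vector bundle if and only if, for $j=1,\dots,n$, multiplication by $z_j$ on $\Gamma/\Gamma(z_{j+1},\dots,z_n)$ has finite-dimensional kernel.*

*Proof.* On the submodule $\mathbb Cv_{k\varpi}$ the semisimple part of the Levi subgroup acts trivially. So as an $A$-module, every $D_w$ is a sum of copies of one with $w=s_j\cdots s_1$, where $0\le j\le n$.

On this module, (7) shows that $z_l=0$ for $l>j$ and $z_j=c^{\otimes j}$. For $l<j$ we have $z_l=1\otimes\cdots\otimes1\otimes a\otimes c^{\otimes l}$. Put $A^j=A/(z_{j+1},\dots,z_n)$. Acting on $e_0^{\otimes j}$ identifies each graded component of $A^j[z_j^{-1}]$ with $D_w$. So transversality says that $T_b^j=\operatorname{Tor}_b^A(\Gamma,A^j)$ is $z_j$-power torsion, for all $j$ and all $b>0$.

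With $A^{-1}=\mathbb C$, each $T_b^{-1}$ is finite-dimensional, and we have exact sequences
$$
T_{b+1}^{j-1}\to T_b^j\xrightarrow{\,z_j\,}T_b^j\to T_b^{j-1}\to T_{b-1}^j.
$$
If $\Gamma$ is transverse, ascending induction on $j$ shows that $T_b^j$ is finite-dimensional for $b>0$. Indeed, $z_j$ acts on it locally nilpotently, and injectively in high degrees. The kernel of $z_j$ on $T_0^j$ is a quotient of $T_1^{j-1}$, and so is finite-dimensional.

Conversely, if these kernels are finite-dimensional, descending induction from $A^n=A$ shows that every $T_b^j$ with $b>0$ is finite-dimensional. Hence $\Gamma$ is transverse. ∎

**Example 7.2.** The skyscraper sheaf $A/(z_0,\dots,z_{n-1})$ is a holomorphic vector bundle, and hence so is its ideal sheaf. The skyscraper sheaf $A/(z_1,\dots,z_n)$ at the classical point is not.

For the Podleś sphere, $n=1$, we obtain a quantum Birkhoff–Grothendieck theorem. For a complex $r\times r$ matrix $J$, let $\mathcal T_J$ be the cokernel of $z_0-Jz_1:\mathcal O^\infty(-1)^r\to(\mathcal O^\infty)^r$.

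**Corollary 7.3.** *Every holomorphic vector bundle over the Podleś sphere is isomorphic to*
$$
\mathcal O^\infty(k_1)\oplus\cdots\oplus\mathcal O^\infty(k_m)\oplus\mathcal T_J,
$$
*with the $k_i$ unique up to order and $J$ unique up to conjugacy. All such sums occur. The gauge classes of holomorphic structures on the line bundle $\mathcal O_k^\infty$ correspond bijectively to conjugacy classes of square matrices of all sizes $r\ge0$, through $J\mapsto\mathcal O^\infty(k-r)\oplus\mathcal T_J$.*

*Proof.* The ring $A$ is a twisted homogeneous coordinate ring of $\mathbb P^1$, so $\operatorname{qgr}A$ is the category of coherent sheaves on $\mathbb P^1$ [AZ]. By Proposition 7.1, the transverse sheaves are those without torsion at the point $z_1=0$. The first claims follow from the classification of coherent sheaves on $\mathbb P^1$.

A cyclic torsion sheaf $\mathcal T$ of length $r$ fits into an exact sequence $0\to\mathcal O(k-r)\to\mathcal O(k)\to\mathcal T\to0$. In $\mathrm{Hol}$ this splits as a sequence of modules. Iterating over the Jordan blocks of $J$, the module underlying $\mathcal O^\infty(k-r)\oplus\mathcal T_J$ is $\mathcal O_k^\infty$.

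Finally, $m$ is the dimension of the fibre at the counit, and the modules $\mathcal O_k^\infty$ are pairwise non-isomorphic [Ha]. So no other sum has this underlying module. ∎

The description in Lemma 3.3 makes no reference to a calculus, and so defines holomorphic vector bundles over any quantum flag manifold. We finish with a conjecture, which is not proved here.

**Conjecture 7.4.** With this definition, Theorem 6.5 holds for every quantum flag manifold, irreducible or not.
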